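\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Entrance measures of the time-inhomogeneous Curie-Weiss equation: a sharp threshold between trichotomy and chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
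\maketitle

\begin{abstract}
We study the Curie-Weiss McKean-Vlasov equation with coupling $\theta$ in a time-dependent external field. Without the field it has at most three invariant measures. We prove that, at low temperature, this bound survives every periodic field if and only if $\theta\geq1$. For $\theta\geq 1$, at every temperature, the entrance measures form a totally ordered arc, and under periodic forcing every solution converges to a periodic measure. At low temperature, and at all temperatures if the coupling is strong, there are at most three periodic or quasi-periodic measures, whatever the amplitude and frequency of the field. For a symmetric periodic field, the sign of one Lyapunov exponent then decides uniqueness. For every $\theta<1$ and all small noise, in contrast, there is an open set of periodic fields for which the evolution of the law has a topological horseshoe, with positive entropy and subharmonic periodic measures of every order.
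\end{abstract}

\tableofcontents

\section{Introduction}

A large system of exchangeable particles in mean-field interaction is described by the law of a single particle (Sznitman \cite{Sz}). This law obeys a nonlinear equation, which can have several equilibria although each finite system has only one. The standard example, due to Desai-Zwanzig \cite{DZ} and Dawson \cite{Da}, consists of diffusions in a double well which are attracted to their centre of mass. In an external field $f$, its limit is the Curie-Weiss equation
\begin{equation}\label{CW}
\dd X_t=\bigl(X_t-X_t^3+f(t)-\theta(X_t-\E X_t)\bigr)\dd t+\sigma\,\dd B_t .
\end{equation}

The case $f=0$ is well understood. There is a critical noise $\sigma_c(\theta)$, with three invariant measures below it and one otherwise (Dawson \cite{Da}, Tugaut \cite{Tu2}). Convergence to equilibrium was studied by Tugaut \cite{Tu1}. The order structure and the connecting orbits were studied by Liu-Qu-Yao-Zhi \cite{LQYZ} and Qu-Yao-Zhi \cite{QYZ}. The count of equilibria rests on their Gibbs form.

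When $f$ depends on time there is neither a Gibbs formula nor a decreasing free energy. The equilibria are replaced by entrance measures, that is, by flows of laws defined for all $t\in\R$. Feng-Qu-Zhao \cite{FQZ} proved their existence for a general class of time-inhomogeneous McKean-Vlasov equations. They also obtained periodic measures, asymptotic quasi-periodic measures and invariant measures of a lifted semigroup. For \eqref{CW} they found at least two entrance measures when $\theta\geq11/8$, $\|f\|_\infty\leq\sqrt3/9$ and the temperature is low. They left open the time-inhomogeneous counterpart of the Dawson-Tugaut theorem \cite[Section 5]{FQZ}: how many equilibria are there, and exactly when is there only one?

There are good reasons to expect at most three. Without interaction there is a single periodic measure (Feng-Zhao-Zhong \cite{FZZ}). Without noise, a Dirac law follows $x'=x-x^3+f(t)$, which has at most three periodic solutions (Pliss \cite{Pl}). The reason is that its flow has negative Schwarzian derivative; see J\"ager \cite{Ja} and Due\~nas-N\'u\~nez-Obaya \cite{DNO} for the quasi-periodic theory. Finally, \eqref{CW} is scalar, overdamped and order preserving. We show that at low temperature the expectation is correct exactly when $\theta\geq1$, and that for $\theta<1$ there is no finite bound at all.

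The first part of the paper concerns $\theta\geq1$. Its main estimate says that, at low temperature, the mean $\E X_t$ has negative Schwarzian derivative as a function of the starting point, for every forcing. This does not follow from the deterministic case, because averaging does not preserve the sign of a Schwarzian derivative. It adds a variance, which we control by a Dirichlet form built from the linearized equation and its adjoint. The estimate implies that all entrance measures other than the highest and the lowest merge as $t\to-\infty$. This gives the bound three and, for symmetric periodic forcing, a necessary and sufficient condition for uniqueness.

The second part shows that for every $\theta<1$ a periodic field can make \eqref{CW} chaotic. Order preserving systems can carry complicated dynamics when the nonlinearity is designed for the purpose (Smale \cite{Sm}, Fiedler-Pol\'a\v{c}ik \cite{FP}). Chaos has also been reported in a two-variable reduction of a related forced model (Zhang et al.\ \cite{Zh}). Here the potential, the interaction and the noise are fixed, and only one scalar function of time is free. A fast vibration, in the spirit of Kapitza's pendulum, reduces \eqref{CW} to an equation with prescribed mean, of the type studied by Dreyer-Guhlke-Herrmann \cite{DGH} and Herrmann-Niethammer-Vel\'azquez \cite{HNV}. In that equation a law made of two narrow clusters stores one number, the difference of their weights. We construct a cycle which reads this number and overwrites it by a non-monotone function of itself.

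Section 2 contains the definitions and the main theorems. Order and convergence are proved in Section 3, the trichotomy in Section 4, and chaos in Section 5. Appendix A records two classical tools.

\section{Assumptions and main results}

Let $B$ be a two-sided real Brownian motion with its natural filtration $(\mathcal F_t)$. Let $\mathcal P_2(\R)$ be the space of laws with finite second moment, and let $\W_p$ be the Wasserstein distances. The following assumption is in force throughout.

\begin{condition}\label{A}
The constants $\theta,\sigma$ are positive, and $f:\R\to\R$ is bounded and continuous.
\end{condition}

Equation \eqref{CW} is then strongly and weakly well posed for square integrable initial data (Wang \cite{Wa}; see \cite[Section 2]{FQZ}). We write $P^*(t,s)\nu$ for the law at time $t$ of the solution with law $\nu$ at time $s$. The model of \cite[Section 5]{FQZ}, with parameters $\beta,k,\sigma$, becomes \eqref{CW} after a linear time change, with $\theta=2k$ and noise $\sigma/\sqrt\beta$.

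\begin{definition}
An entrance measure is a map $\mu:\R\to\mathcal P_2(\R)$ with $P^*(t,s)\mu_s=\mu_t$ for all $t\geq s$. It is a $T$-periodic measure if $\mu_{t+T}=\mu_t$ for all $t$, and a periodic measure if this holds for some $T>0$. Two entrance measures $\mu,\nu$ are uniformly separated if $\inf_t\W_1(\mu_t,\nu_t)>0$.
\end{definition}

The forcing is quasi-periodic if $f(t)=\tilde f(t\omega)$, where $\tilde f$ is continuous on $\mathbb T^n=\R^n/\mathbb Z^n$ and $\omega$ has rationally independent coordinates. Let $P^{\varphi,*}$ correspond to the forcing $f^\varphi(t)=\tilde f(\varphi+t\omega)$. A \emph{quasi-periodic measure} is an entrance measure $\mu_t=\tilde\mu_{t\omega}$ with $\tilde\mu$ weakly continuous on $\mathbb T^n$. By \cite[Section 2]{FQZ}, an \emph{invariant measure of the lifted semigroup} is a law $\int(\delta_\varphi\times\tilde\mu_\varphi)\,\dd\varphi$ on $\mathbb T^n\times\R$, with finite second moment, such that for each $t\geq0$,
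\begin{equation}\label{lift}
P^{\varphi,*}(t,0)\tilde\mu_\varphi=\tilde\mu_{\varphi+t\omega}\quad\text{for almost every }\varphi .
\end{equation}

\begin{theorem}\label{T1}
Let $\theta\geq1$ and $\sigma>0$.
\begin{itemize}
\item[(i)] Any two distinct entrance measures are strictly stochastically ordered, in the same way at all times. For each $t$, taking the mean at time $t$ is a bijection from the set of entrance measures onto a compact interval. In particular there are a lowest and a highest entrance measure, $\mu^-$ and $\mu^+$.
\item[(ii)] If $f$ is $T$-periodic, then for every $\nu\in\mathcal P_2(\R)$ there is a $T$-periodic measure $\mu$ such that $\W_2(P^*(t,0)\nu,\mu_t)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

For a solution $X$ with laws $\mu_t$, define the Lyapunov exponent
\begin{equation}\label{lyap}
\lambda(\mu)=\limsup_{t\to\infty}\frac1t\log\E Y_t,\qquad Y'=(1-\theta-3X^2)Y+\theta\,\E Y,\quad Y_0=1 .
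\end{equation}

\begin{theorem}\label{T2}
There are absolute constants $\eps_0>0$ and $\theta_0\geq1$ with the following property. Assume that $\theta\geq1$ and $\sigma\leq\eps_0\theta$, or that $\theta\geq\theta_0$ and $\sigma$ is arbitrary. Then, for every $f$:
\begin{itemize}
\item[(i)] Any two entrance measures $\mu,\nu\notin\{\mu^-,\mu^+\}$ satisfy $\int_{-\infty}^0\W_1(\mu_t,\nu_t)^2\dd t<\infty$. In particular there are at most three periodic measures and at most three quasi-periodic measures.
\item[(ii)] If $f$ is quasi-periodic, the lifted semigroup has at most three invariant measures, and any three pairwise uniformly separated entrance measures are quasi-periodic.
\item[(iii)] Suppose that $f(t+T/2)=-f(t)$. There is exactly one entrance measure $\mu^0$ such that $\mu^0_{t+T/2}$ is the image of $\mu^0_t$ under $x\mapsto-x$ for all $t$. If $\lambda(\mu^0)\leq0$, it is the only entrance measure and it attracts every solution. If $\lambda(\mu^0)>0$, there are exactly three periodic measures $\mu^-<\mu^0<\mu^+$, and every other entrance measure connects $\mu^0$ at $-\infty$ to $\mu^-$ or $\mu^+$ at $+\infty$.
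\end{itemize}
\end{theorem}

For $f=0$, the condition $\lambda(\mu^0)>0$ is therefore Dawson's condition $\sigma<\sigma_c$. Part (iii) also says that a linearly stable symmetric phase never coexists with asymmetric ones. Such coexistence does occur for the spin-flip Curie-Weiss dynamics in an oscillating field (Tom\'e-de Oliveira \cite{TO}, Xu-Khodabandehlou-Maes \cite{XKM}).

The next theorem shows that the hypothesis $\theta\geq1$ is sharp in both results.

\begin{theorem}\label{T3}
Let $0<\theta<1$. There is $\sigma_0(\theta)>0$ such that, for each $\sigma\leq\sigma_0(\theta)$, there exist $T>0$, a smooth $T$-periodic function $f_0$ and disjoint compact sets $\mathcal Q_0,\mathcal Q_1\subset\mathcal P_2(\R)$ with the following property. If $\|f-f_0\|_\infty\leq\sigma^{3/2}$, then for every $w\in\{0,1\}^{\mathbb Z}$ there is an entrance measure with
\[
\mu_{jT}\in\mathcal Q_{w_j}\quad\text{for all }j\in\mathbb Z .
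\]
If $f$ is $T$-periodic and $w$ has period $n$, then $\mu$ can be chosen $nT$-periodic.
\end{theorem}

For $T$-periodic $f$ in this ball, which contains trigonometric polynomials, the period map $P^*(T,0)$ thus has a compact invariant set with the full shift on two symbols as a factor. Its topological entropy is at least $\log2$, and it has periodic points of every least period. The three theorems together give the following dichotomy.

\begin{corollary}
Let $\theta>0$, and let $\sigma$ be sufficiently small, depending only on $\theta$. The following are equivalent:
\begin{itemize}
\item[(a)] $\theta\geq1$;
\item[(b)] for every periodic $f$ there are at most three periodic measures;
\item[(c)] for every periodic $f$ there are finitely many periodic measures;
\item[(d)] for every $T$ and every $T$-periodic $f$, each solution converges to a $T$-periodic measure.
\end{itemize}
\end{corollary}

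\begin{remark}
We have not computed $\eps_0$, $\theta_0$ or $\sigma_0$. For $\theta\geq1$, Theorem \ref{T2} and Lemma \ref{hot} leave the bound three open only in the bounded region $1\leq\theta<\theta_0$, $\eps_0\theta<\sigma\leq\sqrt{\pi/2}\,\theta$, where Theorem \ref{T1} still applies. We do not assert that $\lambda(\mu^0)$ is monotone in $\sigma$. The forcing $f_0$ oscillates rapidly, and we do not assert that the horseshoe is attracting.
\end{remark}

\section{Order and convergence: Proof of Theorem \ref{T1}}

In this section and the next, $\theta\geq1$. Replacing $X_t$ by $\theta^{-1/2}X_{t/\theta}$ and renaming the forcing, we obtain
\begin{equation}\label{scaled}
\dd X=(-cX-X^3+\E X+f)\,\dd t+\eps\,\dd B,\qquad c=1-\frac1\theta\in[0,1),\quad\eps=\frac\sigma\theta .
\end{equation}
We write $m(t)=\E X_t$ and
\begin{equation}\label{q}
q(x,y)=x^2+xy+y^2=\tfrac34(x+y)^2+\tfrac14(x-y)^2 .
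\end{equation}
It\^o's formula gives $(\E X^2)'\leq C-(\E X^2)^2$. This bounds $m$ after any positive time, and It\^o's formula for higher even powers then gives
\begin{equation}\label{mom}
\E|X_t|^p\leq C(p,\eps,\|f\|_\infty),\qquad t\geq s+1,
\end{equation}
for every solution started at time $s$. In particular $m$ is bounded and Lipschitz on $[s+1,\infty)$, uniformly in the initial law.

For a continuous function $h$, consider the frozen equation
\begin{equation}\label{frozen}
\dd X=(-cX-X^3+h)\,\dd t+\eps\,\dd B .
\end{equation}
If $X,\tilde X$ solve it on $[s,\infty)$ with fields $h,\tilde h$, then $u=\tilde X-X$ satisfies $|u|'\leq-|u|^3/4+|\tilde h-h|$ by \eqref{q}. Hence, pathwise,
\begin{equation}\label{sync}
|\tilde X_t-X_t|\leq\sqrt{\frac2{t-s}}+\int_s^t|\tilde h-h|\,\dd r .
\end{equation}
Therefore \eqref{frozen} has exactly one solution on $\R$, the limit as $s\to-\infty$ of solutions started at time $s$. If $\mu$ is an entrance measure with mean $m$ and $h=f+m$, then \eqref{sync} shows that this solution has laws $\mu_t$. We call it an \emph{entrance solution}.

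\begin{lemma}\label{compact}
Let $X^n$ solve \eqref{scaled} on $[s_n,\infty)$ with forcing $f_n$, where $s_n\to-\infty$ and $f_n\to f$ boundedly and locally uniformly. Then a subsequence converges in $L^\infty(\Omega)$, locally uniformly in time, to an entrance solution for $f$.
\end{lemma}

\begin{proof}
By \eqref{mom} and the Arzel\`a-Ascoli theorem, a subsequence of the means converges locally uniformly to some $m$. Let $X$ solve \eqref{frozen} on $\R$ with $h=f+m$. Applying \eqref{sync} on long intervals gives $X^n\to X$ along this subsequence. Hence $\E X=m$.
\end{proof}

Part (i) of the next lemma is the usual comparison principle; see \cite{LQYZ}. Part (ii) uses $\theta\geq1$.

\begin{lemma}\label{order}
Let $X,\tilde X$ solve \eqref{scaled} on $[s,\infty)$, let $u=\tilde X-X$, and let $t>r\geq s$.
\begin{itemize}
\item[(i)] We have $\E|u_t|\leq e^{t-r}\E|u_r|$. If $u_r\geq0$ a.s., then $u_t\geq0$ a.s., with strict inequality if $\E u_r>0$.
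\item[(ii)] Either $u_t\geq0$ a.s., or $u_t\leq0$ a.s., or $|u_t|\leq\sqrt{8/(t-s)}$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u'=-(c+q(X,\tilde X))u+\E u$. With $J_{r,t}=\exp(-\int_r^t(c+q))\in(0,1]$, this gives
\[
u_t=J_{r,t}u_r+\int_r^tJ_{v,t}\,\E u_v\,\dd v .
\]
Taking expectations gives a Volterra equation for $\E u$ with kernel in $(0,1]$, and (i) follows.

For (ii), let $v_\pm$ be the solutions of the deterministic equation $v'=-v^3/4+\E u$ with $v_\pm(s+)=\pm\infty$. Since $(v_+-v_-)'\leq-(v_+-v_-)^3/16$, we have $v_+(t)-v_-(t)\leq\sqrt{8/(t-s)}$. Whenever $u>v_+>0$, \eqref{q} gives $(u-v_+)'\leq-(u^3-v_+^3)/4<0$. So $u\leq v_+$ until $v_+$ first vanishes, and likewise $u\geq v_-$ until $v_-$ first vanishes. If one of them vanishes in $(s,t]$, then $u$ has one sign at that time, and hence at time $t$. Otherwise $v_-(t)<0<v_+(t)$ and $|u_t|\leq v_+(t)-v_-(t)$.
\end{proof}

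\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $s\to-\infty$ in Lemma \ref{order} (ii). Any two entrance solutions are then ordered at each time. By Lemma \ref{order} (i), they coincide or are strictly ordered in the same way at all times. So the mean at time $t$ determines the entrance solution.

By Lemma \ref{compact}, the set of these means is nonempty and compact, and the entrance solution depends continuously on its mean. Let $y$ lie between the means at time $t$ of entrance solutions $X^1,X^2$. For each $s<t$, continuity gives a convex combination of $X^1_s$ and $X^2_s$ whose solution has mean $y$ at time $t$. Letting $s\to-\infty$ yields an entrance solution with that mean.

(ii) Let $X$ start from the law $\nu$ at time $0$. Compare it with the solution started at time $0$ from the law $P^*(T,0)\nu$, whose mean is $m(\cdot+T)$. By Lemma \ref{order}, either $m(nT)$ is eventually monotone or $m(t+T)-m(t)\to0$. In both cases $m((n+1)T)-m(nT)\to0$, so the limit points of $m(nT)$ form an interval.

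By Lemma \ref{compact}, each limit point $y$ is the mean, at both times $0$ and $T$, of an entrance solution $X^y$. Its laws are $T$-periodic by (i). By Lemma \ref{order}, $X$ is eventually ordered with $X^y$ or asymptotic to it. So $y$ is not an interior point of the interval, which is therefore a single point. Lemma \ref{compact} and (i) now give the convergence.
\end{proof}

We denote the extremal entrance solutions by $X^\pm$ and their means by $m^\pm$.

\section{The trichotomy: Proof of Theorem \ref{T2}}

In this section $C$ denotes absolute constants; in particular they do not depend on $c$ or $f$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $\Lambda\geq1$, call a random variable $\zeta$ \emph{$\Lambda$-concentrated} if $\E e^{\Lambda(\zeta-x_0)^2}\leq2$ for some $x_0\in\R$. Let $\eps(\Lambda)$ be the positive solution of
\[
\Lambda\eps^2+8\Lambda^3\eps^4=\frac{(\log2)^2}{8\Lambda}.
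\]

Let $X$ solve \eqref{scaled} with $X_s=\zeta$ of this kind. Let $\xi$ solve the deterministic equation $\xi'=-c\xi-\xi^3+\E X+f$ with $\xi_s=x_0$, and put
\[
x=X-\xi,\qquad\Delta=3(X^2-\xi^2).
\]
The forcing can make $\xi$ arbitrarily large. Nevertheless $\Delta$ is small in an integrated sense.

\begin{lemma}\label{conc}
If $\eps\leq\eps(\Lambda)$, then for $s\leq v\leq r$,
\[
\E e^{\Lambda x_r^2}\leq2,\qquad\E\exp\Bigl(\frac\Lambda{12}\int_v^r\Delta^2\Bigr)\leq2e^{r-v}.
\]
Every entrance solution is $\Lambda$-concentrated at all times.
\end{lemma}

\begin{proof}
We have $\dd x=-(c+q)x\,\dd t+\eps\,\dd B$ with $q=q(X,\xi)$. By \eqref{q}, $qx^2\geq\Delta^2/12$ and $qx^2\geq x^4/4$. Also $2\Lambda^2\eps^2x^2\leq\Lambda x^4/8+8\Lambda^3\eps^4$. So the drift of $U=e^{\Lambda x^2}$ is
\[
U\bigl(-2\Lambda(c+q)x^2+\Lambda\eps^2+2\Lambda^2\eps^2x^2\bigr)\leq-\frac\Lambda{12}\Delta^2U+U\,\frac{(\log2)^2-(\log U)^2}{8\Lambda}.
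\]
The last term is concave in $U\geq1$ and vanishes at $U=2$ with a negative slope $-\varkappa$. Hence $e^{\varkappa r}(U_r-2)$ is a local supermartingale, bounded below on bounded intervals, and $\E U_r\leq2$. The process $U_r\exp\int_v^r(\Lambda\Delta^2/12-1)$ is a nonnegative local supermartingale, which gives the second bound.

The same argument applies to \eqref{frozen} with any field. By \eqref{sync}, an entrance solution is a uniform limit of solutions of \eqref{frozen} started from a point. Their centres $\xi_r$ are bounded for fixed $r$, so Fatou's lemma gives the last assertion.
\end{proof}

Let $\mathcal A_ru=-(c+3X_r^2)u+\E u$. Fix $t>s$ and define, on $[s,t]$,
\begin{equation}\label{YQ}
Y'=\mathcal AY,\quad Y_s=1,\qquad\qquad-Q'=\mathcal AQ,\quad Q_t=1 .
\end{equation}
These equations are solved pathwise as in Lemma \ref{order}; the process $Q$ is not adapted. Both solutions are positive and bounded by $e^{t-s}$. Put $\bar Y=\E Y$ and $\hat Y=Y/\bar Y$, and similarly for $Q$.

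\begin{lemma}\label{weights}
If $\Lambda$ is large enough and $\eps\leq\eps(\Lambda)$, then for $s\leq r\leq t$,
\[
\|\hat Y_r-1\|_8\leq C\Lambda^{-1/2}\min(1,\sqrt{r-s}),\qquad\|\hat Q_r-1\|_8+\|x_r\|_8\leq C\Lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
The bound on $x$ follows from Lemma \ref{conc}. The deterministic rate $c+3\xi^2$ cancels in the equation for $\hat Y$:
\[
\hat Y'=-\bigl(\Delta-\E[\Delta\hat Y]\bigr)\hat Y+1-\hat Y .
\]
With $K_{v,r}=\exp\bigl(-\int_v^r(\Delta-\E[\Delta\hat Y])\bigr)$, this gives
\begin{equation}\label{duh}
\hat Y_r-1=e^{-(r-s)}(K_{s,r}-1)+\int_s^re^{-(r-v)}(K_{v,r}-1)\,\dd v .
\end{equation}
Suppose that $\|\hat Y\|_2\leq2$ on $[s,r]$. Put $l=r-v$ and $N=\frac\Lambda{12}\int_v^r\Delta^2$. Then $\E e^N\leq2e^l$, so $\E N\leq1+l$ and $\|N\|_8\leq C(1+l)$. By the Cauchy-Schwarz inequality,
\[
|\log K_{v,r}|\leq\Xi:=\sqrt{12l/\Lambda}\,\bigl(\sqrt N+2\sqrt{1+l}\bigr).
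\]
For large $\Lambda$ we have $16\,\Xi\leq N+1+l$, and hence $\|e^\Xi\|_{16}\leq Ce^{l/8}$. It follows that
\[
\|K_{v,r}-1\|_8\leq\|\Xi\|_{16}\|e^\Xi\|_{16}\leq C\Lambda^{-1/2}\sqrt l\,e^{l/2}.
\]
Inserting this in \eqref{duh} gives the stated bound at time $r$. For large $\Lambda$ the bound implies $\|\hat Y_r\|_2<2$. By continuity of $\|\hat Y\|_2$, our supposition therefore holds on all of $[s,t]$. Adaptedness was not used, so the same proof in reversed time applies to $\hat Q$.
\end{proof}

Let $X^a$ solve \eqref{scaled} with $X^a_s=\zeta+a$, and set $g_r(a)=\E X^a_r$. Write $\mathcal Sg=g'''/g'-\frac32(g''/g')^2$ for the Schwarzian derivative.

\begin{proposition}\label{schw}
There is an absolute constant $\Lambda$ such that, if $\eps\leq\eps(\Lambda)$ and $\zeta$ is $\Lambda$-concentrated, then $g_t$ is of class $C^3$, $g_t'>0$, and
\[
\mathcal Sg_t(a)\leq-4\int_s^tg_r'(a)^2\,\dd r\qquad\text{for all }a\in\R,\ t\geq s .
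\]
\end{proposition}

\begin{proof}
The difference quotients of $X^a$ solve the linear equation of Lemma \ref{order}, whose propagator has norm at most $e^{t-s}$ on every $L^p(\Omega)$. The variable $\sup_{[s,t]}|X^a|$ has all moments. Taking successive difference quotients therefore shows that $a\mapsto X^a_r$ is $C^3$ in every $L^p$, $p<\infty$.

Since $\zeta+a$ is again $\Lambda$-concentrated, we may take $a=0$. Then $\partial_aX=Y$, while $Z=\frac12\partial_a^2X$ and $V=\frac16\partial_a^3X$ satisfy
\[
Z'=\mathcal AZ-3XY^2,\qquad V'=\mathcal AV-6XYZ-Y^3,\qquad Z_s=V_s=0 .
\]

\noindent\textbf{Step 1: a formula for the Schwarzian derivative.} As $\mathcal A$ is symmetric, $\E[Q_rY_r]=g'_t$ for all $r$. So $\pi_r=Q_rY_r/g_t'$ is a probability density. Denote expectation, variance and covariance under it by $\E_r$, $\mathrm{Var}_r$ and $\mathrm{Cov}_r$. Put $w=Z/Y$ and $F=-3XY$. Testing the equations for $Z$ and $V$ against $Q$ gives
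\[
(\E_rw)'=\E_rF,\qquad(\E_r[V/Y])'=\E_r[2Fw-Y^2].
\]
Since $\frac16\mathcal Sg_t=\E_t[V/Y]-(\E_tw)^2$, we obtain
\begin{equation}\label{Sformula}
\frac16\mathcal Sg_t=\mathcal C-\int_s^t\E_rY^2\,\dd r,\qquad\mathcal C:=2\int_s^t\mathrm{Cov}_r(w,F)\,\dd r .
\end{equation}

\noindent\textbf{Step 2: elimination of $w$.} We have
\[
w'=F+\frac{\E Z-w\bar Y}{Y},\qquad(QY)'=Q\bar Y-\bar QY .
\]
The first equation gives $|w|\leq\int_s^t|F|+\sup|\E Z/\bar Y|$, so $w$ has all moments. Let a star denote an independent copy. The two equations give
\[
(\E[QYw^2])'=2\E[QYwF]-\E[QY^*(w-w^*)^2],
\]
and hence
\[
(\mathrm{Var}_rw)'=2\,\mathrm{Cov}_r(w,F)-\mathcal E_r,\qquad\mathcal E_r:=\frac{\E[QY^*(w-w^*)^2]}{g_t'} .
\]
Since $w_s=0$, it follows that $0\leq\int_s^t\mathcal E\leq\mathcal C$. Symmetrizing and using $QY^*+Q^*Y\geq2g_t'\sqrt{\pi\pi^*}$, we find $\mathcal E\geq\E[\sqrt{\pi\pi^*}(w-w^*)^2]$. Consequently
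\[
2\,\mathrm{Cov}_r(w,F)=\E[\pi\pi^*(w-w^*)(F-F^*)]\leq\sqrt{\mathcal E_r\mathcal H_r},\qquad\mathcal H:=\E[(\pi\pi^*)^{3/2}(F-F^*)^2].
\]
Integrating gives $\mathcal C\leq\mathcal C^{1/2}(\int\mathcal H)^{1/2}$, that is, $\mathcal C\leq\int_s^t\mathcal H$.

\noindent\textbf{Step 3: the bound on $\mathcal H$.} Put $\chi_r=\min(1,r-s)$. We have
\[
\pi=\frac{\hat Q\hat Y}{\E[\hat Q\hat Y]},\qquad F+3\xi\bar Y=-3\bar Y\bigl(x\hat Y+\xi(\hat Y-1)\bigr).
\]
By Lemma \ref{weights} and H\"older's inequality,
\begin{gather*}
\mathcal H\leq4\,\E[\pi^{3/2}]\,\E[\pi^{3/2}(F+3\xi\bar Y)^2]\leq C\Lambda^{-1}(1+\chi\xi^2)\bar Y^2,\\
\E_rY^2\geq(1-C\Lambda^{-1/2})\bar Y^2 .
\end{gather*}
It remains to control $\xi$. The point is that $\bar Y$ decays quickly whenever $\xi$ is large. Indeed, by Jensen's inequality and for large $\Lambda$,
\[
\bar Y'/\bar Y=1-c-3\E[X^2\hat Y]\leq1-3\bigl(\xi+\E[x\hat Y]\bigr)^2\leq2-\xi^2 .
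\]
Thus $(\chi\bar Y^2)'\leq5\bar Y^2-2\chi\xi^2\bar Y^2$. As $\chi_s=0$, we get $\int\chi\xi^2\bar Y^2\leq\frac52\int\bar Y^2$. Now \eqref{Sformula} gives
\[
\mathcal Sg_t\leq-6(1-C\Lambda^{-1/2})\int_s^t\bar Y_r^2\,\dd r .
\]
Since $\bar Y_r=g_r'$, it suffices to take $\Lambda$ large.
\end{proof}

Fix such a $\Lambda$, so large that also $\frac12\leq\E[\hat Q\hat Y]\leq2$, and put $\eps_0=\eps(\Lambda)$. Let $\gamma(r,t)$ be the mean at time $t$ of the solution of $u'=\mathcal Au$, $u_r=1$. By symmetry of $\mathcal A$, $\gamma(r,t)=\bar Q_r$. Hence $\gamma(s,t)=\E[Q_rY_r]$ gives
\begin{equation}\label{mult}
\tfrac12\gamma(s,r)\gamma(r,t)\leq\gamma(s,t)\leq2\gamma(s,r)\gamma(r,t).
\end{equation}

\begin{lemma}\label{merge}
Let $\eps\leq\eps_0$ and let $\zeta$ be $\Lambda$-concentrated. The range of $g_t$ contains $(m^-(t),m^+(t))$, and $\kappa=(g_t'\circ g_t^{-1})^{1/2}$ is concave there. If $m^-(t)<y_1<y_2<m^+(t)$ and $m_i(r)=g_r(g_t^{-1}(y_i))$, then
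\begin{equation}\label{L2}
\int_s^t(m_2-m_1)^2\,\dd r\leq\frac{y_2-y_1}2\Bigl(\frac1{y_1-m^-(t)}+\frac1{m^+(t)-y_2}\Bigr).
\end{equation}
The same inequality holds with $s=-\infty$ when $m_i$ is the mean of the entrance solution with $m_i(t)=y_i$.
\end{lemma}

\begin{proof}
The solution started from $\min(\zeta+a,X_s^+)$ lies below $X^a$, and it converges to $X^+$ in $L^1$ as $a\to\infty$. Together with the symmetric statement, this proves the assertion on the range.

Put $I(y)=\int_s^t|\partial_yg_r(g_t^{-1}(y))|^2\dd r$. Proposition \ref{schw} and Lemma \ref{App2} give $\kappa''\leq-2I\kappa$. So $\kappa$ is concave and $(\kappa'/\kappa)'\leq-2I$. A positive concave function on $(m^-(t),m^+(t))$ satisfies
\[
-\frac1{m^+(t)-y}\leq\frac{\kappa'(y)}{\kappa(y)}\leq\frac1{y-m^-(t)} .
\]
Thus $2\int_{y_1}^{y_2}I$ is at most the bracket in \eqref{L2}. By the Cauchy-Schwarz inequality, the left side of \eqref{L2} is at most $(y_2-y_1)\int_{y_1}^{y_2}I$. This proves \eqref{L2}.

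Finally take $\zeta=0$ and let $s\to-\infty$. By Lemma \ref{compact} and Theorem \ref{T1}, the two solutions converge to the entrance solutions with means $y_1,y_2$ at time $t$. Fatou's lemma completes the proof.
\end{proof}

For larger noise we use reflection coupling, as in Eberle \cite{Eb} and Liu-Wu-Zhang \cite{LWZ}.

\begin{lemma}\label{hot}
If $\varrho:=\int_0^\infty e^{-cy-\eps^2y^2/2}\dd y<1$, then for every $f$ the entrance measure is unique, and its Lyapunov exponent is at most zero.
\end{lemma}

\begin{proof}
For a solution of \eqref{frozen}, put $R(t,r)=\E\exp(-\int_r^t(c+3X^2))$. Start two solutions at time $r$ from $x$ and $x+2a$, $a>0$, and drive them by opposite noises until they meet. By \eqref{q}, half their distance is at most $\rho^a_{t-r}$, where
\[
\dd\rho^a=-\bigl(c\rho^a+(\rho^a)^3\bigr)\dd t+\eps\,\dd\tilde B,\qquad\rho^a_0=a,
\]
with absorption at $0$. Divide the difference of their means by $2a$ and let $a\to0$. The Markov property then gives $R(t,r)\leq R_*(t-r):=\liminf_nn\,\E\rho^{1/n}_{t-r}$.

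With $H(x)=(cx^2+x^4/2)/\eps^2$, the generator of $\rho^a$ maps the nonnegative function
\[
\Psi(a)=\frac2{\eps^2}\int_0^ae^{H(x)}\int_x^\infty ye^{-H(y)}\dd y\,\dd x
\]
to $-a$. Hence $\int_0^\infty\E\rho^a\leq\Psi(a)$, and $\int_0^\infty R_*\leq\Psi'(0)=\varrho$ by Fatou's lemma.

For a solution of \eqref{frozen} started at time $s$, the derivative of $\E X_t$ with respect to $h$ in a direction $k$ is $\int_s^tR(t,r)k(r)\dd r$. Interpolate between the fields of two entrance solutions and let $s\to-\infty$. This gives $\|\tilde m-m\|_\infty\leq\varrho\|\tilde m-m\|_\infty$, which proves uniqueness. Finally, $\bar Y_t=R(t,0)+\int_0^tR(t,r)\bar Y_r\,\dd r$ gives $\bar Y\leq1/(1-\varrho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\theta_0$ so that $\varrho<1$ when $c=1-1/\theta_0$ and $\eps=\eps_0$. Under the hypotheses, either $\eps\leq\eps_0$, or Lemma \ref{hot} applies and there is no non-extremal entrance measure. In both cases \eqref{L2} holds for any two non-extremal entrance solutions, for every forcing.

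(i) For ordered laws, $\W_1$ is the difference of the means, so the first assertion is \eqref{L2}. By \eqref{mom}, periodic and quasi-periodic measures have almost periodic means. Among four such measures, the middle two would be non-extremal. The difference of their means would be a nonzero almost periodic function that is square integrable on a half-line, which is impossible.

(ii) Given an invariant measure of the lifted semigroup, let $\tilde m(\varphi)$ be the mean of $\tilde\mu_\varphi$. By \eqref{lift} at rational times, for almost every $\varphi$ the family $(\tilde\mu_{\varphi+r\omega})_{r\in\mathbb Q}$ extends to an entrance measure for $f^\varphi$. For two distinct invariant measures, the sign of $\tilde m_2-\tilde m_1$ is invariant under the rotations by $r\omega$, by Theorem \ref{T1}. By ergodicity it is almost everywhere a nonzero constant.

Four invariant measures could thus be ordered so that $\tilde m_1<\tilde m_2<\tilde m_3<\tilde m_4$ almost everywhere. By (i) and the Lipschitz continuity of means, $(\tilde m_3-\tilde m_2)(\varphi-j\omega)\to0$ almost everywhere as $j\to\infty$. Bounded convergence then gives $\int(\tilde m_3-\tilde m_2)\dd\varphi=0$, a contradiction.

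Call three ordered entrance measures an $\eta$-triple if consecutive means differ by at least $\eta>0$ at all times. Suppose that $f$ has one. By time shifts and Lemma \ref{compact}, so does every $f^\varphi$. We claim that it is unique. Its outer members are extremal by (i). Suppose that $m_1<m_2$ are the means of two middle members, and put $D(t)=\int_{-\infty}^t(m_2-m_1)^2$. By \eqref{L2}, $0<D\leq(m_2-m_1)/\eta$. So $D'\geq\eta^2D^2$ on $\R$, and $D$ blows up in finite time, a contradiction.

By uniqueness and Lemma \ref{compact}, the laws at time $0$ of the $\eta$-triple depend continuously on $\varphi$. At $\varphi=t\omega$ they are the laws at time $t$ of the given triple, which is therefore quasi-periodic.

(iii) Reflection combined with a shift by $T/2$ acts on the interval of entrance measures as a decreasing homeomorphism. It has a unique fixed point $\mu^0$, which is $T$-periodic, and it exchanges $\mu^-$ and $\mu^+$. The measures $\mu^\pm$ are $T$-periodic by extremality. So either $\mu^0$ is the only entrance measure, or $\mu^-<\mu^0<\mu^+$. In the first case $\mu^0$ attracts every solution by Theorem \ref{T1}. In the second case these are all the periodic measures, by (i). Every other entrance measure is then asymptotic to $\mu^0$ at $-\infty$, and the increasing period map carries it to $\mu^-$ or $\mu^+$.

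It remains to show that the second case occurs exactly when $\lambda(\mu^0)>0$. By Lemma \ref{hot} we may assume $\eps\leq\eps_0$. Take $s=0$, and let $\zeta$ be the value at time $0$ of the entrance solution with laws $\mu^0$. Put $y_0=\E\zeta$ and $\Gamma_n=g_{nT}'(0)$. By \eqref{mult} and periodicity,
\[
\tfrac12\Gamma_j\Gamma_n\leq\Gamma_{j+n}\leq2\Gamma_j\Gamma_n .
\]
Since also $\bar Y'\leq\bar Y$, we have $\lambda(\mu^0)>0$ if and only if $\Gamma_n>2$ for some $n$.

Suppose that $\Gamma_n>2$ and that $\mu^0$ is the only entrance measure. For each $a$, the convergence of the means and \eqref{sync} give $\|X^a_t-X^0_t\|_\infty\to0$. So $\gamma(jnT,(j+1)nT)$, computed along $X^a$, tends to $\Gamma_n$ as $j\to\infty$. By \eqref{mult}, $g'_{jnT}(a)\to\infty$ for every $a$. Fatou's lemma gives $g_{jnT}(1)-g_{jnT}(0)\to\infty$, contrary to \eqref{mom}.

Suppose instead that $\Gamma_n\leq2$ for all $n$, and that $\eta=\min_\pm|m^\pm(0)-y_0|>0$. Then $\Gamma_n\leq4\Gamma_j$ for $j\leq n$. Define $a_j$ by $g_{jT}(a_j)=y_0+\eta/2$. At time $jT$, the function $\kappa$ of Lemma \ref{merge} is positive and concave on $(y_0-\eta,y_0+\eta)$. Therefore
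\[
\tfrac14\Gamma_j\leq g_{jT}'\leq\tfrac94\Gamma_j\quad\text{on }[0,a_j].
\]
Hence $a_n\geq2\eta/(9\Gamma_n)$, and for $1\leq j\leq n$,
\[
g_{jT}(a_n)-g_{jT}(0)\geq\min(\eta/2,\ \Gamma_ja_n/4)\geq\eta/72 .
\]
By Lemma \ref{order} (i), $g_r(a_n)-g_r(0)\geq e^{-T}\eta/72$ on $[0,nT]$. For large $n$ this contradicts \eqref{L2}, whose right side is at most $3/4$.
\end{proof}

\begin{example}
Return to \eqref{CW}, with $\theta\geq1$ and $f$ quasi-periodic, $\|f\|_\infty<2\sqrt3/9$. We show that for small $\sigma$ there are exactly three quasi-periodic measures and exactly three invariant measures of the lifted semigroup.

Choose $0<a<a'<1$ with $x-x^3>\|f\|_\infty$ on $[a,a']$. Consider entrance solutions and solutions started from a point. By Lemma \ref{conc}, their centred moments tend to zero uniformly as $\sigma\to0$. For small $\sigma$, their means therefore increase on $[a,a']$ and decrease on $[-a',-a]$. Starting from $\pm1$ in the remote past gives $m^+\geq a'$ and $m^-\leq-a'$. The entrance solution with $m(n)=0$ has $|m|\leq a$ up to time $n$. Letting $n\to\infty$ gives a third entrance measure, uniformly separated from $\mu^\pm$, and Theorem \ref{T2} applies.
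\end{example}

\section{Chaos at weak coupling: Proof of Theorem \ref{T3}}

We first construct a horseshoe for an auxiliary equation with mean zero and freely chosen coefficients. We then show that a vibrating field produces these coefficients in \eqref{CW}.

For bounded measurable functions $\mathbf c=(A,G,S)$ of $\tau\geq0$, consider
\begin{equation}\label{con}
\dd y=\bigl(Ay+G(y^2-\E y^2)-(y^3-\E y^3)\bigr)\dd\tau+S\,\dd B,\qquad\E y_0=0 .
\end{equation}
Let $\K_M$ be the set of centred laws with eighth moment at most $M$. It is convex and $\W_2$-compact, and $\W_2$ induces the weak topology on it. We write $\mathbf c^n\rightharpoonup\mathbf c$ if the $\mathbf c^n$ are uniformly bounded and, on bounded intervals, $A^n\to A$ and $G^n\to G$ weakly in $L^2$, and $S^n\to S$ in $L^2$.

\begin{lemma}\label{cont}
\begin{itemize}
\item[(i)] For initial law in $\K_M$, equation \eqref{con} has a unique solution with locally bounded eighth moments. These moments are bounded in terms of $M$ and $\sup|\mathbf c|$. For $\tau\geq1$, $\E|y_\tau|^p$ is bounded in terms of $p$ and $\sup_{[\tau-1,\tau]}|\mathbf c|$ alone. The law of $y_\tau$ is $\W_2$-Lipschitz in the initial law, with a constant independent of $M$.
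\item[(ii)] If $\mathbf c^n\rightharpoonup\mathbf c$ and the initial laws converge in $\K_M$, then the laws converge in $\W_2$ and the moments of order less than eight converge, locally uniformly in $\tau$. All moments converge at each $\tau\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Solutions stay centred, and the drift is $v-\E v$ with $v(y)=Ay+Gy^2-y^3$. By \eqref{q},
\begin{equation}\label{oneside}
\frac{v(y)-v(y^*)}{y-y^*}\leq A+\frac{G^2}3-\frac{(y-y^*)^2}4 .
\end{equation}
If $y^*$ is an independent copy of the solution, the nonlocal terms cancel in the equation for $y-y^*$. For even $p$, the moment $M_p=\E(y-y^*)^p$, conditioned on the starting values, therefore satisfies $M_p'\leq C-C^{-1}M_p^{1+2/p}$. Since $\E y^p\leq\E(y-y^*)^p$, the moment bounds follow.

If $u$ is the difference of two solutions with the same noise, the nonlocal terms drop out of $(\E u^2)'$ because $\E u=0$. Then \eqref{oneside} gives uniqueness and the Lipschitz bound. For existence, continue $v$ affinely outside $[-n,n]$. The resulting Lipschitz equations still have $v'\leq A+G^2/3$. The same two computations show that their solutions have eighth moments bounded uniformly in $n$ on bounded intervals, and that they are Cauchy in $L^2$.

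(ii) Couple the initial laws optimally and put $u=y^n-y$. Then
\[
\tfrac12(\E u^2)'\leq C\,\E u^2+(A^n-A)\E[uy]+(G^n-G)\E[uy^2]+\tfrac12(S^n-S)^2 .
\]
By It\^o's formula and (i), the functions $\E[uy]$ and $\E[uy^2]$ are bounded and Lipschitz, uniformly in $n$. By the Arzel\`a-Ascoli theorem, the time integrals of the two middle terms tend to zero locally uniformly. Gronwall's inequality gives convergence in $\W_2$, and uniform integrability gives the rest.
\end{proof}

For $|z|\leq1$ and $r>0$, define the centred laws
\[
\nu_{z,r}=\tfrac{1+z}2\,\delta_{(1-z)r}+\tfrac{1-z}2\,\delta_{-(1+z)r},\qquad\nu_z=\nu_{z,(1+3z^2)^{-1/2}} .
\]
When $A=1$ and $S=0$, equation \eqref{con} preserves this family. The imbalance $z$ stays constant, and
\begin{equation}\label{two}
r'=r\bigl(1-2Gzr-(1+3z^2)r^2\bigr).
\end{equation}
In particular each $\nu_z$ is stationary for $\mathbf c=(1,0,0)$. Fix $M$ strictly larger than the bound on $\E y_1^8$ given by Lemma \ref{cont} for these coefficients, and put $\K=\K_M$. Then $\nu_z\in\K$. The function
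\[
\mathcal Z(\nu)=\int\max(-1,\min(1,2y))\,\nu(\dd y)
\]
is continuous, and $\mathcal Z(\nu_z)=z$ for $|z|\leq1/4$.

Let $J_0=[-1,-\frac12]$ and $J_1=[\frac12,1]$. We call their four endpoints \emph{marked}, and put $\varsigma(z)=-1$ at the two left endpoints and $\varsigma(z)=1$ at the two right endpoints.

\begin{definition}
Given positive constants $L,\delta,\eta,M'$ with $\delta<1/4$, let $\Phi$ be the time-$L$ map of \eqref{con} on laws. We say that $\mathbf c$ has property {\rm(H)} if, for all $z\in[-1,1]$ and all initial laws $\nu\in\K$ with $\W_2(\nu,\nu_{\delta z})\leq\eta$:
\begin{itemize}
\item[\rm(H1)] the eighth moment of $\Phi\nu$ is less than $M$, and $\sup_{\tau\leq L}\E y_\tau^4<M'$;
\item[\rm(H2)] $\W_2(\Phi\nu,\nu_{\mathcal Z(\Phi\nu)})<\eta$;
\item[\rm(H3)] $\varsigma(z)\mathcal Z(\Phi\nu)>\delta$ if $z$ is marked.
\end{itemize}
\end{definition}

Thus $\Phi$ returns laws to a thin tube around the curve $(\nu_z)$, and stretches each of $\delta J_0$ and $\delta J_1$ across $[-\delta,\delta]$. The conditions are strict inequalities on a compact set of pairs $(z,\nu)$. By Lemma \ref{cont} (ii), for $L\geq1$,
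\begin{equation}\label{open}
\text{if $\mathbf c^n\rightharpoonup\mathbf c$ and $\mathbf c$ has (H), then $\mathbf c^n$ has (H) for all large $n$.}
\end{equation}

\begin{proposition}\label{horse}
There exist $L\geq1$, $\delta,\eta,M',\iota>0$ and smooth $L$-periodic functions $G$ and $S>0$ such that $(1+A_1,G+G_1,S)$ has property {\rm(H)} whenever $\|A_1\|_\infty,\|G_1\|_\infty\leq\iota$.
\end{proposition}

\begin{proof}
By \eqref{open}, it suffices to find bounded measurable $G$ and $S\geq0$ such that $(1,G,S)$ has (H). Indeed, they can then be approximated boundedly in $L^2$ by smooth periodic functions with $S>0$, and a second application of \eqref{open} gives $\iota$. We take $A=1$ and
\[
(G,S)=\begin{cases}
(1/\delta,\,0)&\text{on }[0,1),\\
(0,\,S_0)&\text{on }[1,2),\\
(G_0(\tau),\,0)&\text{on }[2,3),\\
(0,\,0)&\text{on }[3,L].
\end{cases}
\]
The first stage converts the small imbalance $\delta z$ into a distance between the clusters. The second puts a little mass between them. The third pushes the median to one side, depending on the distance. The fourth collects the mass into two clusters again.

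We choose $G_0,S_0,\delta,\eta,L$ in this order. When $S=0$ and the moments of a solution are regarded as given, \eqref{con} is an ordinary differential equation. We call its solutions \emph{characteristics}.

\smallskip
\noindent\textbf{Step 1: choice of $G_0$.} For $z\in[-1,1]$, let $\rho(z)$ be the value at time $1$ of the solution of
\[
r'=r(1-2zr-r^2),\qquad r(0)=1 .
\]
The function $\rho$ is positive and strictly decreasing. Start \eqref{con} at time $1$ from the symmetric law $\nu_{0,\rho(z)}$, and for the moment take $S_0=0$. By \eqref{two}, whatever $G_0$ is, the law at time $\tau$ is $\nu_{0,r_z(\tau)}$, where
\[
r_z(\tau)^2=\frac1{1+C_ze^{-2\tau}},\qquad C_z=e^2(\rho(z)^{-2}-1).
\]
The constants $C_z$ are distinct. So the four functions $r_z^2$, with $z$ marked, are linearly independent on $[2,3]$. Hence there is a continuous function $\phi$ with
\[
-\int_2^3e^{3-\tau}\phi(\tau)r_z(\tau)^2\,\dd\tau=\varsigma(z)\quad\text{for marked }z .
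\]
The characteristic with $y(2)=0$ solves $y'=y-y^3+G_0(y^2-r_z^2)$ on $[2,3]$. For $G_0=a\phi$, it satisfies $y(3)=a\varsigma(z)+O(a^2)$. Fix a small $a>0$, so that $y(3)$ has the sign $\varsigma(z)$.

After time $3$ this characteristic solves $y'=y-y^3$ and tends to $\varsigma(z)$, while $r_z\to1$ uniformly in $z$. We can thus fix $L_1\geq4$ such that $\varsigma(z)y(L_1)>3/4$ for marked $z$, and such that the solution satisfies
\begin{equation}\label{energy}
\E(y_{L_1}^2-1)^2<\tfrac1{400}\quad\text{for all }z\in[-1,1].
\end{equation}

\noindent\textbf{Step 2: choice of $S_0$.} Still start from $\nu_{0,\rho(z)}$ at time $1$. By Lemma \ref{cont}, both properties at time $L_1$ persist for a small $S_0>0$, which we fix. The law at time $2$ is symmetric, by uniqueness, and it is equivalent to Lebesgue measure, by Girsanov's theorem.

Characteristics are ordered and depend continuously on their starting points. For marked $z$, those that end in $\{\varsigma(z)y>3/4\}$ therefore start, at time $2$, from a half-line containing $0$ in its interior. Such a half-line has mass greater than $1/2$. So there is $\beta>0$ with
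\begin{equation}\label{mass}
\mathbf P\bigl(\varsigma(z)y_{L_1}>\tfrac34\bigr)>\tfrac12+\beta\quad\text{for marked }z .
\end{equation}

\noindent\textbf{Step 3: choice of $\delta$ and $\eta$.} By Lemma \ref{cont} (i) and the portmanteau theorem, \eqref{energy} and \eqref{mass} persist under small $\W_2$-perturbations of the law at time $1$, uniformly in $z$. Now start at time $0$ from $\nu_{\delta z}$. By \eqref{two} with $G=1/\delta$, the law at time $1$ tends to $\nu_{0,\rho(z)}$ as $\delta\to0$, uniformly in $z$.

Fix a small $\delta<\min(\beta,1/4)$, and then a small $\eta$. In this way \eqref{energy} and \eqref{mass} hold for every initial law $\nu\in\K$ with $\W_2(\nu,\nu_{\delta z})\leq\eta$.

\smallskip
\noindent\textbf{Step 4: choice of $L$.} Let $\mathcal N\subset\K$ be the set of laws at time $L_1$ that arise from all these initial laws. It is compact. Its members have no atoms, because the law at time $2$ has a density and the later flow is injective. By compactness, the mass of an interval tends to zero with its length, uniformly over $\mathcal N$.

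After time $L_1$ the equation is $y'=y-y^3+\E y^3$, a nonlocal gradient flow of the kind studied by Ball-\c{S}eng\"ul \cite{BS}. Since $\E y=0$,
\[
\bigl(\E(y^2-1)^2\bigr)'=-4\,\mathrm{Var}(y^3-y)\leq0 .
\]
So \eqref{energy} persists, and $|\E y^3|=|\E[y(y^2-1)]|<1/8$. This has three consequences for characteristics.
\begin{itemize}
\item On $\frac14\leq|y|\leq\frac34$ we have $|y|'>1/10$. So the half-lines $\{\pm y>\frac34\}$ are forward invariant, and a characteristic outside $[-\frac14,\frac14]$ enters one of them within time $5$.
\item Two characteristics in the same half-line approach each other at exponential rate at least $11/16$.
\item Two characteristics in $[-\frac14,\frac14]$ separate at exponential rate at least $13/16$.
\end{itemize}
The first of these and \eqref{mass} give $\varsigma(z)\mathcal Z\geq2\beta>\delta$ at all times after $L_1$, which is (H3).

The characteristics still in $[-\frac14,\frac14]$ at time $L_1+n$ come from an interval of length at most $e^{-13n/16}$. Their mass tends to zero uniformly over $\mathcal N$. All others lie in the two half-lines from time $L_1+n+5$ on, and contract there. As $\K$ is tight, the $\omega$-limit set of $\mathcal N$ consists of centred laws with one atom in each of $\{\pm y\geq\frac34\}$. These are laws $\nu_{z,r}$ with $r\geq3/4$ and
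\[
|z|=|\E[\operatorname{sign}y-y]|\leq\E|y^2-1|\leq\tfrac1{20}.
\]
The $\omega$-limit set is compact and invariant. With $G=0$, the only solution of \eqref{two} on $\R$ that stays in a compact subset of $(0,\infty)$ is the equilibrium. So this set is contained in $\{\nu_z:|z|\leq1/20\}$, where the continuous function $\nu\mapsto\W_2(\nu,\nu_{\mathcal Z(\nu)})$ vanishes. Hence (H2) holds for some large $L\geq L_1$. Finally (H1) holds for large $M'$, by Lemma \ref{cont} and the choice of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix the data of Proposition \ref{horse}. Constants in $O(\cdot)$ depend only on these data and on $\theta$. Constants in $O_\sigma(\cdot)$ may also depend on $\sigma$.

\smallskip
\noindent\textbf{Step 1: change of variables.} Put
\[
b(\tau)=\sqrt{\sigma/S(\tau)},\qquad t(\tau)=\int_0^\tau b^{-2},\qquad T=t(L).
\]
We regard functions of $\tau$ also as functions of $t$. A dot denotes $\dd/\dd\tau$, and a prime now denotes $\dd/\dd t$. Note that $\dot b/b$ does not depend on $\sigma$. Write $X_t=m(t)+b(\tau)y_\tau$ with $\E y=0$. Then \eqref{CW} is equivalent to the equation
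\begin{equation}\label{mean}
m'=m-m^3-3mb^2\,\E y^2-b^3\,\E y^3+f
\end{equation}
together with \eqref{con}, driven by a time-changed Brownian motion, with coefficients
\begin{equation}\label{coef}
\mathbf c[m]=\Bigl(\frac{1-\theta-3m^2}{b^2}-\frac{\dot b}b,\ \ -\frac{3m}b,\ \ S\Bigr).
\end{equation}

\noindent\textbf{Step 2: the forcing.} Since $\theta<1$, for small $\sigma$ we can define a smooth function $\alpha>0$ by
\[
\tfrac32\alpha^2=1-\theta-b^2\bigl(1+\dot b/b+G^2/3\bigr).
\]
This is the only use of the hypothesis $\theta<1$. For an integer $N$, set
\[
\ell=-\frac{bG}3+\alpha\cos\frac{2\pi N\tau}L,\qquad f_0=\ell'-\ell+\ell^3 .
\]
Both functions are smooth and $T$-periodic in $t$, and $|\ell|\leq1$ for small $\sigma$. As $N\to\infty$ with $\sigma$ fixed, we have the weak limits
\[
\ell\to-bG/3,\qquad1-3\ell^2\to\theta+b^2(1+\dot b/b).
\]
The integrals of the errors over intervals of length at most $T$ are $O_\sigma(1/N)$. Hence $\mathbf c[\ell]\rightharpoonup(1,G,S)$, and for small $\sigma$ and large $N$,
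\begin{equation}\label{kernel}
K(t,v):=\exp\Bigl(-\int_t^v(1-3\ell^2)\Bigr)\leq2e^{-\theta(v-t)/2},\qquad v\geq t .
\end{equation}

Let $\mathcal U$ be the set of $1$-Lipschitz functions $u$ of $t\in\R$ with $|u|\leq\sigma^{5/4}$. It is convex, and compact for locally uniform convergence. For $u\in\mathcal U$,
\[
\mathbf c[\ell+u]-\mathbf c[\ell]=\Bigl(-\frac{6\ell u+3u^2}{b^2},\ -\frac{3u}b,\ 0\Bigr)=O(\sigma^{1/4}).
\]
For small $\sigma$, both components are at most $\iota$ in modulus.

We claim that, for large $N$, the coefficients $\mathbf c[\ell+u]$ have (H) on every period $[jL,(j+1)L]$ and for every $u\in\mathcal U$. Otherwise there are counterexamples with $N\to\infty$. After translation to $[0,L]$, a subsequence converges in the sense $\rightharpoonup$ to $(1+A_1,G+G_1,S)$ with $\|A_1\|_\infty,\|G_1\|_\infty\leq\iota$. This contradicts Proposition \ref{horse} and \eqref{open}.

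For $m=\ell+u$, equation \eqref{mean} reads
\begin{equation}\label{ueq}
u'=(1-3\ell^2)u+R,\qquad R=f-f_0-3\ell u^2-u^3-3(\ell+u)b^2\,\E y^2-b^3\,\E y^3 .
\end{equation}

\noindent\textbf{Step 3: a fixed point problem.} What follows is a version of the method of covering relations (Zgliczy\'nski-Gidea \cite{ZG}). For $\nu\in\K$ and $|z|\leq1$, put
\[
\Pi(\nu,z)=p\,\nu+(1-p)\,\nu_{\delta z},\qquad p=\min\bigl(1,\ \eta^2/\W_2(\nu,\nu_{\delta z})^2\bigr).
\]
The map $\Pi$ is continuous with values in $\K$. By convexity of $\W_2^2$, we have $\W_2(\Pi(\nu,z),\nu_{\delta z})\leq\eta$. Moreover $\Pi(\nu,z)=\nu$ if $\W_2(\nu,\nu_{\delta z})\leq\eta$.

Fix $w\in\{0,1\}^{\mathbb Z}$ and $f$ with $\|f-f_0\|_\infty\leq\sigma^{3/2}$. Consider the compact convex set
\[
\mathcal X=\mathcal U\times\prod_{j\in\mathbb Z}(J_{w_j}\times\K).
\]
Given $(u,(z_j,\nu^j)_j)\in\mathcal X$, solve \eqref{con} separately on each interval $[jL,(j+1)L]$, with coefficients $\mathbf c[\ell+u]$ and initial law $\Pi(\nu^j,z_j)$. Let $\tilde\nu^{j+1}$ be the final law, which lies in $\K$ by (H1). Let $\tilde z_j$ be the point of $J_{w_j}$ nearest to
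\[
z_j+z_{j+1}-\mathcal Z(\tilde\nu^{j+1})/\delta .
\]
Define $R$ by \eqref{ueq}, using the moments of these solutions, and put
\[
\tilde u(t)=-\int_t^\infty K(t,v)R(v)\,\dd v .
\]

We check that $\tilde u\in\mathcal U$. By (H1),
\[
R=-3\alpha b^2\,\E y^2\cos\frac{2\pi N\tau}L+O(\sigma^{3/2}).
\]
On each period, $\E y^2$ is Lipschitz with constant $O_\sigma(1)$, because the coefficients are bounded independently of $N$. Integrate the oscillating term by parts on each period and use \eqref{kernel}. This gives
\[
|\tilde u|\leq O(\sigma^{3/2})+O_\sigma(1/N).
\]
Also $\tilde u'=(1-3\ell^2)\tilde u+R$ almost everywhere, with $R=O(\sigma)$. Hence $\tilde u\in\mathcal U$ if first $\sigma\leq\sigma_0(\theta)$ and then $N$ is large. These choices do not depend on $w$ or $f$.

We have defined a map of $\mathcal X$ into itself. It is continuous in the product topology, by Lemma \ref{cont} and dominated convergence. By Theorem \ref{App1} it has a fixed point. If $f$ is $T$-periodic and $w$ has period $n$, the map preserves the nonempty closed convex subset where $u$ is $nT$-periodic and $(z_j,\nu^j)$ is $n$-periodic. We then take the fixed point in that subset.

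\smallskip
\noindent\textbf{Step 4: the fixed point is an entrance measure.} If $z_j$ were the left endpoint of $J_{w_j}$, then (H3) would give $\mathcal Z(\nu^{j+1})/\delta<-1\leq z_{j+1}$, and so $\tilde z_j>z_j$. The right endpoint is excluded in the same way. Thus $z_j$ is interior, and $\tilde z_j=z_j$ means that
\[
\mathcal Z(\nu^{j+1})=\delta z_{j+1}.
\]
By (H2), $\Pi(\nu^{j+1},z_{j+1})=\nu^{j+1}$. So the laws on consecutive periods match. Since $\tilde u=u$, equation \eqref{ueq} holds. By Step 1, the laws of $X=\ell+u+by$ form an entrance measure $\mu$ of \eqref{CW}.

Finally, let $\mathcal Q_i$ be the set of laws of $\ell(0)+a+b(0)y$, where $|a|\leq\sigma^{5/4}$ and the law $\nu$ of $y$ satisfies $\nu\in\K$ and $\mathcal Z(\nu)\in\delta J_i$. These two sets are compact and disjoint, and $\mu_{jT}\in\mathcal Q_{w_j}$ for all $j$.
\end{proof}

\appendix
\section{Two classical tools}

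The first is the Schauder-Tychonoff theorem; see Granas-Dugundji \cite{GD}. In Section 5 it is applied in a product of $C(\R)$, real lines, and spaces of finite signed measures with the weak topology.

\begin{theorem}\label{App1}
A continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theorem}

The second follows by direct differentiation.

\begin{lemma}\label{App2}
Let $g$ be of class $C^3$ on an interval, with $g'>0$. Put $\psi=g^{-1}$ and $\kappa=(\psi')^{-1/2}$. Then $\kappa''=\frac12(\mathcal Sg\circ\psi)(\psi')^2\kappa$.
\end{lemma}

\end{document}
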